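\documentclass[a4paper,onecolumn,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=quantumviolet]{hyperref}

\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Gravitational Dynamics in Optomechanics:\newline An Optimal Test Against All Classical Phase-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two gravitating masses prepared in Gaussian states and read out through quadratures, classical and quantum mechanics first disagree at the cubic term of the Newtonian potential. It was recently proposed to certify this disagreement through Wigner negativity, at an estimated cost of $10^{11}$ runs. We show that it is far cheaper to test the dynamics instead of the final state. Randomly displacing the initial state yields an inequality obeyed by every classical stochastic evolution, whatever its forces, noise or memory. Quantum dynamics violates it at first order in the dimensionless cubic coupling $\epsilon$. With the same parameters, approximations and statistical criterion, about $150$ runs are needed. For the untruncated potential we determine the optimal sample complexity in the weak-gravity limit, including its constant: it is $1/(4.17\ldots\,\epsilon^2)$ per squared standard deviation, with an explicit correction for free spreading, and no adaptive choice of displacements and Gaussian measurements does better. In contrast, any certification of the Wigner negativity produced by a cubic pulse takes a number of runs exponential in $1/\epsilon^2$. The inequality can be violated even when the Wigner function is strictly positive at all times.
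\end{abstract}

\section{Introduction}

Proposals to entangle two masses through gravity~\cite{Bose,Marletto,Krisnanda} raise the question of which classical explanations a successful experiment would exclude. Gaussian states, quadratic Hamiltonians and quadrature measurements have an exact description in classical phase space~\cite{Bartlett}. Marchese \emph{et al.}~\cite{Marchese} pointed out that Newton's equations can therefore reproduce gravitational entanglement. Schlegel, Kumar, Paterek and Daki\'c~\cite{Schlegel} analysed the optomechanical setting and the ways out of it. For Gaussian inputs and quadrature readout, their route uses the cubic term of the potential, which makes the Wigner function negative. They estimate that resolving this negativity at one standard deviation takes $10^{11}$ runs, for optimistic parameters.

Much less data is needed to reject one specified classical model~\cite{Ralph}. Riera-Campeny, Maurer and Romero-Isart~\cite{Riera} showed that a likelihood-ratio test efficiently separates a cubic phase state from its classical counterpart with Gaussian noise. For weak coupling, however, the signal is a skewness of the momentum distribution, and a rare classical kick also produces skewness. One thus has either an expensive test against all classical models or a cheap test against one of them.

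Here we give a test that is both general and cheap, and we prove that it is optimal. We first derive an inequality that holds exactly for any classical evolution of the prepared distributions. We then find the asymptotically minimal number of runs needed to reject all such evolutions. It is only $44\%$ above the number needed to reject noiseless Newtonian mechanics alone. Finally, we show that witnesses of Wigner negativity are exponentially more costly, and that negativity of the state is not needed at all. The last point bears on a question left open in Ref.~\cite{Schlegel}.

Several ingredients are known. Pawula's theorem~\cite{Pawula} forbids a classical process from having a third-order jump moment without second- and fourth-order ones. It has been applied to Wigner dynamics in Refs.~\cite{LaytonOppenheim,LaytonSagawa}, the latter of which studies when collisional noise preserves positivity. Gaussian ensembles of coherent states are standard in quantum benchmarks~\cite{Braunstein}, including gravitational ones~\cite{Lami}. Our moment inequality has the same algebraic form as optical criteria for normally ordered quadrature moments~\cite{Agarwal}. Rating a test by the classical model that best imitates the data follows the treatment of Bell tests in Ref.~\cite{vanDam}. What is new is an experimental inequality for unrestricted classical dynamics, its sharp sample complexity, and its separation from tests of the state.

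\section{Scenario and prerequisites}

We adopt the setup of Ref.~\cite{Schlegel}. Two masses $m$ move along a line, at initial distance $L$. Each starts in a pure Gaussian state of width $\sigma$, and they interact for a time $t$. The centre of mass evolves freely. The relative displacement $r$ has initial width $\sigma_r=\sqrt2\sigma$ and Hamiltonian $p^2/m+V(r)$. We write $V(r)=(Gm^2/L)\,\mathcal V(r/L)$, where $\mathcal V(\rho)=-1/(1+\rho)$ in a neighbourhood of $\rho=0$. The form of the potential near contact will not matter. We only assume that $\mathcal V$ is a fixed smooth function, bounded together with its first two derivatives.

Let $x=r/\sigma_r$, $y=2\sigma_rp/\hbar$ and $z=(x,y)$, so that $[x,y]=2i$. Opposite displacements of the two masses shift the relative mode by a vector $a$ and leave the masses in a product state. The initial Wigner function is then
\begin{align}
W_a(z)=\frac1{2\pi}e^{-|z-a|^2/2}.
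\end{align}
The problem has three dimensionless parameters,
\begin{align}
\epsilon=\frac{2Gm^2\sigma_r^3t}{\hbar L^4},\qquad \ell=\frac{\sigma_r}{L},\qquad \tau=\frac{\hbar t}{m\sigma_r^2}.
\end{align}
The first is the perturbation strength of Ref.~\cite{Schlegel}, and the last measures free spreading. In the rescaled time $s\in[0,1]$ the Hamiltonian is
\begin{align}
H=H_2+\frac\epsilon2x^3+R(x),\qquad |R(x)|\le C\epsilon\ell x^4,\qquad |R'(x)|\le C\epsilon\ell|x|^3 .
\label{EQ_H}
\end{align}
Here $H_2$ consists of $\tau y^2/4$ and the Taylor expansion of the potential through second order. The bounds on $R$ hold for all $x$, and $C$ denotes constants that may change from line to line.

The flow of $H_2$ is the same affine map in both theories and takes quadratures to quadratures. We remove it by working in the interaction picture. A measurement of $k\cdot z$ thus means a measurement of the quadrature into which $H_2$ carries it. This requires only local quadrature measurements at a common angle.

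Two regimes will be used. In the \emph{impulsive cubic model} we set $\tau=0$ and $R=0$, as in the sample estimate of Ref.~\cite{Schlegel}, and treat $\epsilon$ exactly. In the \emph{weak-gravity limit} we keep the full Hamiltonian, let $\tau$ stay bounded, and take
\begin{align}
\Delta:=\epsilon+\ell+\omega^2t^2/\ell\to0,\qquad \omega^2=4Gm/L^3 .
\end{align}
The last term requires the masses to fall by much less than their width. The reference parameters of Ref.~\cite{Schlegel} are $m=0.5$~pg, $L=470$~nm, $\sigma=40$~nm and $t=40$~s. They give $\epsilon\approx0.047$, $\ell\approx0.12$ and $\tau\approx0.003$.

Throughout, $Z$ is a standard normal variable and $\Phi$ its distribution function.

\section{Classical models and their experimental signature}

We call a model \emph{classical} if in each run a point $z$ is drawn from $W_a$, and the outcome is then drawn from some probability distribution that depends on the current $a$ only through $z$. This distribution may also depend on the measurement setting, the centre of mass, the environment and all earlier runs. The class contains the Newtonian model of Ref.~\cite{Schlegel}. It also contains arbitrary force laws, non-Gaussian and state-dependent noise, and arbitrary detector response. Additive preparation noise independent of $a$, such as thermal noise, counts as part of the dynamics.

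Consider the following protocol. Fix a unit vector $k$ and a width $A>0$. In each run, draw $b$ from a centred normal distribution of variance $A^2$ and prepare $a=bk$. Record a real outcome $Y$ with a fixed measurement setting, and compute
\begin{align}
X=Y-vb,\qquad v=1+1/A^2 .
\end{align}

\begin{result}\label{R1}
In every classical model, conditionally on earlier runs, $X=u+\zeta$, where $\zeta$ is a centred normal variable of variance $v$ and $u$ is independent of $\zeta$.
\end{result}

\begin{proof}
Put $u=Y-k\cdot z$ and $\zeta=k\cdot z-vb$. Write $k\cdot z=b+Z$ with $Z$ independent of $b$. Then $\zeta=Z-b/A^2$ has variance $v$, and its covariance with $k\cdot z$ is $1-A^2/A^2=0$. It is also uncorrelated with the other component of $z$. These variables are jointly normal, so $\zeta$ is independent of $z$. The outcome $Y$ is generated from $z$ without access to $b$. Hence $\zeta$ is independent of $(z,Y)$, and therefore of $u$.
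\end{proof}

The variable $u$ is the change of the quadrature in a single run. It may depend on $z$ in any way and is never observed, but its averages are accessible. For an entire function $h$ of sufficiently slow growth, define the score
\begin{align}
S_h(X)=\E\,h(X+i\sqrt v\,Z).
\label{EQ_SCORE}
\end{align}
Since $\zeta+i\sqrt vZ$ is rotation invariant in the complex plane, the mean value property gives $\E\,S_h(u+\zeta)=h(u)$ at fixed $u$. Thus $\langle S_h\rangle\le0$ in every classical model whenever $h\le0$ on the real line. In particular,
\begin{align}
m_2=\langle X^2-v\rangle,\qquad m_3=\langle X^3-3vX\rangle,\qquad m_4=\langle X^4-6vX^2+3v^2\rangle
\end{align}
are classically the moments of $u$. The Cauchy--Schwarz inequality and the choice $h(u)=-u^2(u-2)^2/4$ give, respectively,
\begin{align}
m_3^2&\le m_2m_4, \label{EQ_CS}\\
\D:=m_3-m_2-\tfrac14m_4&\le0. \label{EQ_D}
\end{align}

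\section{Distinguishing between the models}

\subsection{Violation by the third-order coupling}

In the impulsive cubic model the Moyal equation is
\begin{align}
\partial_sW=3\epsilon x^2\partial_yW-\epsilon\,\partial_y^3W .
\label{EQ_MOYAL}
\end{align}
Its two terms commute, so at $s=1$
\begin{align}
W(x,y)=\frac{e^{-(x-a_x)^2/2}}{\sqrt{2\pi}}\,w_\epsilon(y-a_y+3\epsilon x^2),\qquad
\int dy\,e^{i\xi y}w_\epsilon(y)=e^{-\xi^2/2-i\epsilon\xi^3}.
\label{EQ_W}
\end{align}
We displace the momentum, $k=(0,1)$, and record $Y=y+3\epsilon$, where the offset removes the mean. With $\kappa=6\epsilon$,
\begin{align}
\langle e^{i\xi X}\rangle=e^{-v\xi^2/2}\;e^{-i\kappa\xi^3/6}\;\frac{e^{i\kappa\xi/2}}{\sqrt{1+i\kappa\xi}} .
\label{EQ_CHAR}
\end{align}
The $m_n$ are generated by the last two factors. We find $m_2=\kappa^2/2$, $m_3=\kappa-\kappa^3$ and $m_4=15\kappa^4/4$, so that
\begin{align}
\D=\kappa-\tfrac12\kappa^2-\kappa^3-\tfrac{15}{16}\kappa^4 .
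\label{EQ_DQ}
\end{align}
The classical bound is violated at first order in the coupling. The Moyal term skews the distribution without the broadening that must accompany a classical skewness.

Ref.~\cite{Schlegel} measures the cost of a witness by its single-run variance divided by its squared mean. For $\epsilon=0.047$ and $A^2=10$, Appendix~\ref{APP_MOM} gives
\begin{align}
\D\approx0.214,\qquad \mathrm{Var}(S_h)\approx6.74,\qquad \mathrm{Var}(S_h)/\D^2\approx150 .
\end{align}
The corresponding estimate for the negativity witness is $10^{11}$. Both numbers refer to one standard deviation and to the impulsive cubic model.

\subsection{Optimal sample complexity}

We now restore the kinetic energy and all orders of the potential, and ask for the best possible test. An \emph{admissible protocol} consists of $\M$ runs followed by a decision to reject classical dynamics or not. In each run it chooses a displacement $a$, lets the masses evolve for the time $t$, and measures any commuting set of quadratures of the masses and of fresh Gaussian ancillas. The choices may be random and may depend on earlier outcomes. We require only that $\langle e^{|a|}\rangle$, conditioned on earlier runs, is bounded by an arbitrary constant that stays fixed in the limit.

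Given $n_1,n_2>0$, a protocol \emph{succeeds} if it rejects with probability at most $\Phi(-n_1)$ under every classical model, and with probability at least $\Phi(n_2)$ under quantum dynamics.

Free spreading enters through the effective coupling
\begin{align}
\epsilon_\tau=c_\tau\epsilon,\qquad c_\tau=\max_{|k|=1}\int_0^1ds\,\big(k\cdot e(s)\big)^3,\qquad e(s)=(-\tau s,1).
\label{EQ_CTAU}
\end{align}
Note that $c_\tau\ge c_0=1$. Let $k_*$ be a maximizer. We also need the number
\begin{align}
\beta=\max_{\nu>0}\frac{\nu^3}{e^\nu-1-\nu}\approx1.829 .
\label{EQ_BETA}
\end{align}
The maximum lies at the positive root of $(3-\nu)e^\nu=3+2\nu$. We denote this root by $u_0^2$, with $u_0\approx1.466$.

\begin{result}\label{R2}
Take the weak-gravity limit with $\M(6-\beta)\epsilon_\tau^2\to d^2$, where $d>0$. If $d>n_1+n_2$, some admissible protocol succeeds for all sufficiently small $\Delta$. If $d<n_1+n_2$, none does. The optimal number of runs is therefore
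\begin{align}
\M_{\rm opt}=\big(1+o(1)\big)\frac{(n_1+n_2)^2}{(6-\beta)\,\epsilon_\tau^2},\qquad 6-\beta\approx4.171 .
\label{EQ_MOPT}
\end{align}
\end{result}

The proof is in Appendices~\ref{APP_EXP}--\ref{APP_CONV}. The optimum is approached by the non-adaptive protocol of Result~\ref{R1}, with $k=k_*$, the single quadrature $Y=k_*\cdot z$, and a bounded version of the score belonging to
\begin{align}
h_*(u)=u^3-\frac{\beta}{u_0^3}\big(e^{u_0u}-1-u_0u\big).
\label{EQ_HSTAR}
\end{align}
This function is nonpositive. For $u\le0$ both terms are, and for $u>0$ this is the definition of $\beta$.

The matching lower bound comes from a single classical model, which we call the \emph{kicked model}. At the start of a run it shifts $z$ by $u_0k_*$ with probability $\gamma=\beta\epsilon_\tau/u_0^3$. It cancels the mean by a constant shift $-\gamma u_0k_*$, and then follows Newton's equations. For $\tau=0$, the best classical imitation of the quantum dynamics is thus a momentum kick of $1.47$ zero-point widths in a fraction $0.58\,\epsilon$ of the runs.

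For comparison, the skewness term in the likelihood-ratio estimate of Ref.~\cite{Riera} gives $(n_1+n_2)^2/(6\epsilon^2)$ runs to reject the unkicked Newtonian model at $\tau=0$. Rejecting every classical model costs only a factor $6/(6-\beta)\approx1.44$ more.

\subsection{Comparison with Wigner negativity}

The witness of Ref.~\cite{Schlegel} was not optimized, so one may ask whether a better negativity witness could compete with Eq.~\eqref{EQ_MOPT}. Arnhem \emph{et al.}~\cite{Arnhem} showed that the negative volume of the state \eqref{EQ_W} is exponentially small in $1/\epsilon^2$. To cover also witnesses that assume quantum theory~\cite{Chabaud}, and arbitrary measurements, we need a \emph{physical} Wigner-positive state that is exponentially close. Appendix~\ref{APP_POS} provides one.

\begin{result}\label{R3}
Consider the impulsive cubic model with $0<\epsilon\le0.05$. Suppose that, with probability
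\begin{align}
q(\epsilon)=\frac15\exp\left(-\frac{1-18\epsilon}{216\,\epsilon^2}\right),
\end{align}
the momentum $y$ initially receives a random kick $u$ with density $e^{-|u|}/2$. Then the Wigner function is strictly positive for every displacement $a$ and at all times $s\in[0,1]$.
\end{result}

The probability that any kick occurs in $\M$ runs is at most $\M q$. Consider a procedure, with any measurements, that reports negativity with probability at most $\Phi(-n_1)$ on Wigner-positive states and at least $\Phi(n_2)$ on the states \eqref{EQ_W}. It must use
\begin{align}
\M\ge\frac{\Phi(n_2)-\Phi(-n_1)}{q(\epsilon)}=\exp\left(\frac{1+o(1)}{216\,\epsilon^2}\right)
\end{align}
runs. At $\epsilon=0.01$, about a fifth of the reference coupling, $1/q>10^{17}$. The witness \eqref{EQ_D} then has $\mathrm{Var}(S_h)/\D^2\approx3\times10^3$.

Result~\ref{R3} has a second consequence. The kick raises $m_2$ by $2q$ and $m_4$ by $q(12m_2+24)$, and leaves $m_3$ unchanged. It therefore lowers $\D$ by $q(8+3m_2)$. For $\epsilon\le0.02$, Eq.~\eqref{EQ_DQ} gives $\D\ge5\epsilon$, while $q\le\epsilon/100$, so the violation survives. All classical models are excluded, although the inputs are Gaussian, a single quadrature is measured, and the Wigner function is strictly positive throughout. Each state on its own has a classical description, but no one stochastic map produces all the outputs from their inputs.

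\subsection{Tolerance to noise}

Suppose that momentum diffusion adds a variance $\delta$ to $y$ in the impulsive cubic model. Then $m_2=\delta+\kappa^2/2$ and $m_4=3m_2^2+3\kappa^4$, while $m_3$ is unchanged. Inequality \eqref{EQ_CS} is violated exactly when
\begin{align}
(\kappa-\kappa^3)^2>3m_2(m_2^2+\kappa^4).
\end{align}
For small $\epsilon$ the threshold is $\delta\simeq(12\epsilon^2)^{1/3}$. At the reference coupling the violation persists up to $\delta=0.23$. Gaussian readout noise enters in the same way, and neither kind of noise has to be characterized or subtracted.

The scale $\epsilon^{2/3}$ is intrinsic. Diffusion and the Moyal term together convolve the momentum with $w_{\epsilon'}$, stretched by $\sqrt\delta$, where $\epsilon'=\epsilon\delta^{-3/2}$. If $\epsilon'\le0.05$, Result~\ref{R3} shows that an extra kick of probability $q(\epsilon')$ makes this kernel positive, and hence turns the dynamics into a classical model. For $\delta\gg\epsilon^{2/3}$, every admissible protocol therefore needs a number of runs exponential in $\delta^3/\epsilon^2$.

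\section{Discussion}

Our test and a negativity witness rest on different assumptions. The witness trusts the measurement and assumes nothing about the preparation. Result~\ref{R1} assumes nothing about the detector, but trusts that the preparation contains Gaussian fluctuations of at least the stated width. This is the initial condition of the classical model in Ref.~\cite{Schlegel}. In practice one should use a conservative lower bound on the width and let the excess count as noise. The displacement must also not reach the later dynamics or the detector by a side channel. For the same reason, nonlinear mean-field theories, in which the force depends on the ensemble itself, lie outside our class.

Ref.~\cite{Schlegel} asks whether simple measurements can exclude classical models when the gravitational evolution is strictly Wigner positive. If this means that the state remains positive, Result~\ref{R3} shows that they can. If it means that the propagator is positive, then the propagator is itself a classical model for all Gaussian preparations and measurements.

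Like Wigner negativity, a violation certifies non-classical motion of the masses. It does not by itself show that the gravitational field is quantized. Quantum masses in an external anharmonic potential can also violate \eqref{EQ_D}, so the gravitational origin of the signal must be checked separately, for example through its dependence on $L$. Theories that couple quantum matter to a classical field are the target of the complementary tests in Refs.~\cite{Bose,Marletto,Krisnanda,Lami}. Finally, Result~\ref{R2} is asymptotic and concerns a given width $\sigma$ and Gaussian measurements. We have not determined the optimum at finite coupling or with decoherence.

\section{Conclusions}

Random displacements and a single quadrature measurement suffice to exclude all classical phase-space dynamics of two gravitating masses. In the weak-gravity limit the minimal number of runs is given by Eq.~\eqref{EQ_MOPT}, and both the optimal test and the best classical imitation are explicit. The cost grows quadratically with the inverse cubic coupling, whereas that of certifying Wigner negativity grows exponentially. Sensitivity to the cubic term is still required, but excluding every classical model then takes little more data than excluding Newtonian mechanics alone.

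\appendix

\section{Moments in the impulsive cubic model}
\label{APP_MOM}

Let $m_n=\langle S_{u^n}\rangle$, and let $\mathcal L$ be the linear functional on polynomials with $\mathcal L(u^n)=m_n$. The last factor of \eqref{EQ_CHAR} has moments $B_n=(-\kappa/2)^n\E(Z^2-1)^n$, where
\begin{align}
\E(Z^2-1)^n=1,\ 0,\ 2,\ 8,\ 60,\ 544,\ 6040,\ 79008,\ 1190672\qquad(n=0,\dots,8).
\end{align}
Expanding the middle factor gives, for $n\le8$,
\begin{align}
m_n=B_n+\binom n3\kappa B_{n-3}+10\binom n6\kappa^2B_{n-6}.
\end{align}
By \eqref{EQ_CHAR}, any polynomial $f$ satisfies $\langle f(X)\rangle=\mathcal L(\E f(u+\zeta))$. The Hermite expansion in $\zeta$ gives $\E S_h(u+\zeta)^2=\sum_jv^jh^{(j)}(u)^2/j!$. For $h=u^3-u^2-u^4/4$, using $m_1=0$, we obtain
\begin{align}
\langle S_h^2\rangle={}&m_4-2m_5+\tfrac32m_6-\tfrac12m_7+\tfrac1{16}m_8
+v\,(4m_2-12m_3+13m_4-6m_5+m_6)\nonumber\\
&+v^2\big(2+24m_2-18m_3+\tfrac92m_4\big)+6v^3(1+m_2)+\tfrac32v^4 .
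\end{align}
At $\kappa=0.282$ the moments $m_2,\dots,m_8$ are $0.0398$, $0.2596$, $0.0237$, $0.0818$, $0.7162$, $0.1465$ and $0.5926$. With $v=1.1$ this gives $\langle S_h^2\rangle\approx6.78$ and $\D\approx0.214$. At $\kappa=0.06$ the same formulas give $\langle S_h^2\rangle\approx10.7$ and $\D\approx0.058$.

\section{Outcome distributions in the weak-gravity limit}
\label{APP_EXP}

We include the centre of mass and the purified ancillas in the phase space. We use canonical coordinates in which their Wigner functions are standard normal, and extend $W_a$ accordingly. Completing a commuting set of quadratures only adds information. A measurement is therefore described by the orthogonal projector $\Pi$ onto a Lagrangian subspace. Let $\varphi$ be the Gaussian outcome density under $W_a$, and let $\E_\Pi$ be the conditional expectation under $W_a$ given the outcome.

Define three functions by
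\begin{align}
W_ag_N&=3\int_0^1ds\,(x+\tau sy)^2\,e(s)\cdot\nabla W_a,\qquad
W_ag_Q=-\int_0^1ds\,\big(e(s)\cdot\nabla\big)^3W_a,\nonumber\\
g_J&=\frac{\beta c_\tau}{u_0^3}\big(e^{u_0\chi-u_0^2/2}-1-u_0\chi\big),\qquad \chi=k_*\cdot(z-a).
\end{align}
They describe the Newtonian force, the Moyal term and the kick. We show that the outcome densities of the quantum dynamics and of the kicked model satisfy
\begin{align}
\sqrt{P_Q}&=\sqrt\varphi\,\big(1+\tfrac\epsilon2\E_\Pi[g_N+g_Q]\big)+O_a(\epsilon\Delta),\label{EQ_PQ}\\
\sqrt{P_C}&=\sqrt\varphi\,\big(1+\tfrac\epsilon2\E_\Pi[g_N+g_J]\big)+O_a(\epsilon\Delta).\label{EQ_PC}
\end{align}
Here $O_a(\cdot)$ bounds the $L^2$ norm up to a polynomial in $|a|$, uniformly in $\Pi$ and in bounded $\tau$. We use the inequality
\begin{align}
0\le|1+w|-1-\mathrm{Re}\,w\le|w|^2/2,\qquad w\in\mathbb C,
\label{EQ_ELEM}
\end{align}
whose upper bound follows from $2|1+w|\le1+|1+w|^2$.

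\textit{Quantum dynamics.}
Under $H_2$ the position evolves into
\begin{align}
x_s=x\cosh(\omega ts)+\tau y\,\frac{\sinh(\omega ts)}{\omega t}-\frac{\cosh(\omega ts)-1}{2\ell}.
\end{align}
Its coefficients differ from those of $x+\tau sy$ by $O(\Delta)$. The interaction-picture Hamiltonian is $H_I(s)=\epsilon x_s^3/2+R(x_s)$. Put $K(s)=(x+\tau sy)^3/2$, let $\psi_a$ be the initial vector, and define $\tilde\psi(s)=\psi_a-i\epsilon\int_0^sds'K(s')\psi_a$. By \eqref{EQ_H},
\begin{align}
(i\partial_s-H_I)\tilde\psi=(\epsilon K-H_I)\psi_a+i\epsilon H_I\int_0^sds'K(s')\psi_a=O_a(\epsilon\Delta),
\end{align}
since all the norms involved are bounded by Gaussian moments. The exact evolution is unitary, so Duhamel's formula gives $\psi(1)=\tilde\psi(1)+O_a(\epsilon\Delta)$.

In the representation of the measured quadratures, $\psi_a$ is a Gaussian of modulus $\sqrt\varphi$, and $\tilde\psi(1)=(1+\epsilon F)\psi_a$ for a polynomial $F$ of degree at most three. The $L^2(\varphi)$ norm of $F$ equals $\|\int_0^1ds\,K\psi_a\|$, which is polynomially bounded in $|a|$. For polynomials of bounded degree, the Gaussian $L^4$ norm is at most a dimension-independent multiple of the $L^2$ norm~\cite{Janson}. Thus \eqref{EQ_ELEM} yields $\sqrt{P_Q}=\sqrt\varphi(1+\epsilon\,\mathrm{Re}F)+O_a(\epsilon\Delta)$.

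The function $2\varphi\,\mathrm{Re}F$ is the measured marginal of the Wigner transform of $-i\int_0^1ds\,[K(s),|\psi_a\rangle\langle\psi_a|]$. Applying \eqref{EQ_MOYAL} in the canonical coordinates $(x+\tau sy,y)$, where $\partial_y$ becomes $e(s)\cdot\nabla$, shows that this transform is $W_a(g_N+g_Q)$. This proves \eqref{EQ_PQ}.

\textit{Classical dynamics.}
With $E_u=e^{u\chi-u^2/2}$, the density just after the kick is
\begin{align}
f_0=W_a\big[(1-\gamma)E_{-\gamma u_0}+\gamma E_{(1-\gamma)u_0}\big].
\end{align}
For $\gamma\le1/2$, the second $\gamma$-derivative of the square root of the bracket is bounded by $Ce^{C|\chi|}$. Hence $\sqrt{f_0}=\sqrt{W_a}(1+\epsilon g_J/2)+O(\epsilon^2)$.

The square root of the density obeys the Liouville equation of $H_I$, whose flow is unitary on $L^2$. Take the trial function $\sqrt{W_a}\,[1+\epsilon(g_J+g_N^{(s)})/2]$, where $g_N^{(s)}$ is $g_N$ with the integral stopped at $s$. By the bound on $R'$, it solves this equation with residual $O_a(\epsilon\Delta)$. Duhamel's formula gives $\sqrt{f_1}=\sqrt{W_a}(1+\epsilon g/2)+O_a(\epsilon\Delta)$, with $g=g_N+g_J$.

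Taking the $L^2$ norm over the unmeasured variables does not increase $L^2$ distances. It sends $\sqrt{f_1}$ to $\sqrt{P_C}$, and it sends $\sqrt{W_a}(1+\epsilon g/2)$ to $\sqrt\varphi\,|1+w|$, where
\begin{align}
w=\frac\epsilon2\Big(\E_\Pi g+i\sqrt{\E_\Pi g^2-(\E_\Pi g)^2}\Big).
\end{align}
The fourth moment of $g$ is polynomially bounded in $|a|$, so \eqref{EQ_ELEM} proves \eqref{EQ_PC}.

\section{Attaining the optimal sample complexity}
\label{APP_ACH}

\textit{A bounded score.}
For $0<\eta<1/4$ choose $A^2=1/\eta$, so that $v=1+\eta$, and set
\begin{align}
h(u)=\big(h_*(u)+\eta\big)e^{-\eta u^2/2}-\eta .
\end{align}
Then $h(0)=h'(0)=0$ and $h'''(0)=6-\beta$. Since $h_*\le0$, there is a constant $C_\eta>0$ such that
\begin{align}
h(u)\le-\min(u^2,1)/C_\eta .
\label{EQ_STRICT}
\end{align}
Completing the square in \eqref{EQ_SCORE}, with $\varrho=1-\eta v>0$, gives
\begin{align}
S(X):=S_h(X)=\frac{e^{-\eta X^2/(2\varrho)}}{\sqrt\varrho}\Big[\eta+\E\,h_*\big(X/\varrho+i\sqrt{v/\varrho}\,Z\big)\Big]-\eta .
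\end{align}
This function and its derivatives are bounded. As $\eta\to0$ it converges, under a common envelope $Ce^{C|X|}$, to
\begin{align}
S_*(X)=X^3-3X-\frac\beta{u_0^3}\big(e^{u_0X-u_0^2/2}-1-u_0X\big).
\end{align}
By dominated convergence and \eqref{EQ_BETA},
\begin{align}
\varsigma^2:=\E S(\zeta)^2\;\to\;\E S_*(Z)^2=6-2\beta+\frac{\beta^2}{u_0^6}\big(e^{u_0^2}-1-u_0^2\big)=6-\beta .
\end{align}
As $d>n_1+n_2$, we can fix $\eta$ such that $d_\eta:=d\sqrt{6-\beta}/\varsigma>n_1+n_2$. Fix also $n$ with $n_1<n<d_\eta-n_2$. The protocol rejects when $\sum_jS(X_j)\ge n\varsigma\sqrt\M$.

\textit{Quantum dynamics.}
Squaring \eqref{EQ_PQ} gives $P_Q$ with an $L^1$ error of order $\epsilon\Delta$, up to a polynomial in $|a|$. We average over $b$ and integrate by parts, using that $\zeta=k_*\cdot z-vb$ is independent of $z$. This yields
\begin{align}
\langle S\rangle=\E S(\zeta)-3\epsilon\,\E S'(\zeta)\int_0^1ds\,k_*\cdot e(s)\,\E(x+\tau sy)^2+\epsilon_\tau\E S'''(\zeta)+o(\epsilon).
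\end{align}
Because $\E S^{(j)}(\zeta)=h^{(j)}(0)$, the mean is $(6-\beta)\epsilon_\tau+o(\epsilon)$. The variance tends to $\varsigma^2$. The scores are independent and bounded, so by the central limit theorem the rejection probability tends to $\Phi(d_\eta-n)>\Phi(n_2)$.

\textit{Classical dynamics.}
We need a bound that is uniform over all models, including those with memory. Let $\bar S$ be the mean of the next score given the past. By Result~\ref{R1} and \eqref{EQ_STRICT}, $\bar S\le0$ and $\E[\min(u^2,1)\,|\,\text{past}]\le C_\eta|\bar S|$. The function $u\mapsto\E S(u+\zeta)^2$ is bounded and Lipschitz, and equals $\varsigma^2$ at zero. Therefore
\begin{align}
\big|\E[S^2\,|\,\text{past}]-\varsigma^2\big|\le C|\bar S|^{1/2},
\label{EQ_VAR}
\end{align}
with $C$ independent of the model. Fix $\theta>0$ and $n'<n$, and define
\begin{align}
F_j(w)=\Phi\Big(\frac{w-n'\varsigma\sqrt\M}{\varsigma_j}\Big),\qquad \varsigma_j^2=\varsigma^2(\M-j+\theta\M).
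\end{align}
These functions satisfy $\partial_jF_j=-\varsigma^2F_j''/2$. Taylor's theorem gives, uniformly in $w$ and $j<\M$,
\begin{align}
\E[F_{j+1}(w+S)\,|\,\text{past}]-F_j(w)=F_{j+1}'\bar S+\tfrac12F_{j+1}''\big(\E[S^2\,|\,\text{past}]-\varsigma^2\big)+O(\M^{-3/2}).
\end{align}
Let $\xi$ be the argument of $\Phi$ in $F_{j+1}(w)$. Then $F_{j+1}'=\Phi'(\xi)/\varsigma_{j+1}$ and $F_{j+1}''=-\xi F_{j+1}'/\varsigma_{j+1}$. By \eqref{EQ_VAR}, the two explicit terms sum to at most
\begin{align}
F_{j+1}'\Big(-|\bar S|+\frac{C|\xi|}{2\varsigma_{j+1}}|\bar S|^{1/2}\Big)\le\frac{C^2\xi^2\Phi'(\xi)}{16\,\varsigma_{j+1}^3}=O(\M^{-3/2}).
\end{align}
Summing over the runs gives $\E F_\M(\sum_jS(X_j))\le\Phi(-n'/\sqrt{1+\theta})+O(\M^{-1/2})$. On rejection, $F_\M\ge\Phi((n-n')/\sqrt\theta)$. Apply Markov's inequality and let $\M\to\infty$, then $\theta\to0$, then $n'\to n$. The worst-case rejection probability has upper limit at most $\Phi(-n)<\Phi(-n_1)$. This proves the first half of Result~\ref{R2}.

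\section{Lower bound on the sample complexity}
\label{APP_CONV}

By \eqref{EQ_PQ} and \eqref{EQ_PC}, the two outcome distributions differ through $g=\E_\Pi[g_Q-g_J]$. We first prove that, for every measurement,
\begin{align}
\int g^2\varphi\le I:=(6-\beta)c_\tau^2 .
\label{EQ_INFO}
\end{align}

\textit{Hermite expansion.}
For a symmetric tensor $T$ of order $j$, let $\mathsf H[T]=W_a^{-1}\,T\cdot(-\nabla)^{\otimes j}W_a$. The function $\E_\Pi\mathsf H[T]$ has squared norm $j!\,\|\Pi^{\otimes j}T\|^2$, with the Euclidean tensor norm, and different orders are orthogonal~\cite{Janson}. In this notation,
\begin{align}
g_Q=\mathsf H[T],\quad T=\int_0^1ds\,e(s)^{\otimes3},\qquad
g_J=\frac{\beta c_\tau}{u_0^3}\sum_{j\ge2}\frac{u_0^j}{j!}\mathsf H[k_*^{\otimes j}].
\end{align}
The orders $j\ne3$ contribute at most
\begin{align}
\frac{\beta^2c_\tau^2}{u_0^6}\Big(e^{u_0^2}-1-u_0^2-\frac{u_0^6}6\Big)=\Big(\beta-\frac{\beta^2}6\Big)c_\tau^2 .
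\label{EQ_NOT3}
\end{align}
The third order contributes $6\|\Pi^{\otimes3}T'\|^2$, where $T'=T-(\beta c_\tau/6)k_*^{\otimes3}$.

The symplectic matrix $J$ is orthogonal and maps a Lagrangian subspace onto its orthogonal complement. Hence $|\Pi k|^2+|\Pi Jk|^2=1$ for every unit vector $k$. The $2\times2$ block of $\Pi$ on the relative mode therefore has eigenvalues $p_1,p_2\ge0$ with $p_1+p_2=1$. In its eigenbasis,
\begin{align}
\|\Pi^{\otimes3}T'\|^2=\sum_{ijl}p_ip_jp_l\,(T'_{ijl})^2\le\max_{|k|=1}T'(k,k,k)^2 .
\end{align}
The last step uses Banach's theorem~\cite{Banach}: on unit vectors of a Euclidean space, a symmetric multilinear form attains its largest modulus with all arguments equal.

\textit{The cubic form.}
Write $k=k_*\cos\phi+k_\perp\sin\phi$. Since $k_*$ maximizes $T(k,k,k)$, there is no term linear in $\sin\phi$:
\begin{align}
T(k,k,k)=c_\tau\big(\cos^3\phi+3t_1\cos\phi\sin^2\phi+t_2\sin^3\phi\big),\qquad \|T\|^2=c_\tau^2(1+3t_1^2+t_2^2).
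\end{align}
Put $\vartheta=\tau^2/4$. Direct integration, and the trial vector $k\propto e(1/2)$ in \eqref{EQ_CTAU}, give
\begin{align}
\|T\|^2=\iint ds\,ds'\,(1+\tau^2ss')^3=1+3\vartheta+\tfrac{16}3\vartheta^2+4\vartheta^3,\qquad
c_\tau^2\ge\frac{(1+2\vartheta+2\vartheta^2)^2}{1+\vartheta}.
\end{align}
It follows that
\begin{align}
3t_1^2+t_2^2\le\frac{\vartheta^2+4\vartheta^3}{3(1+2\vartheta+2\vartheta^2)^2}\le\frac19,
\end{align}
because $(1+2\vartheta+2\vartheta^2)^2-3(\vartheta^2+4\vartheta^3)=(1+2\vartheta)^2+\vartheta^2(1-2\vartheta)^2$. Consequently $|3t_1\cos\phi+t_2\sin\phi|\le1/\sqrt3<1-\beta/6$, and
\begin{align}
|T'(k,k,k)|\le c_\tau(1-\beta/6)\big(|\cos\phi|^3+\sin^2\phi\big)\le c_\tau(1-\beta/6).
\end{align}
Adding $6(1-\beta/6)^2c_\tau^2$ to \eqref{EQ_NOT3} proves \eqref{EQ_INFO}.

\textit{Adaptive protocols.}
The rest is Le Cam's argument for local asymptotic normality~\cite{vdV}, applied run by run. Condition on the earlier runs, and regard $P_Q$, $P_C$ and $\varphi$ as joint densities of the setting $(a,\Pi)$ and the outcome. The bound on $\langle e^{|a|}\rangle$ gives, in $L^2$ and uniformly in the past,
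\begin{align}
\sqrt{P_Q}-\sqrt{P_C}=\tfrac\epsilon2g\sqrt\varphi+o(\epsilon),\qquad \sqrt{P_C}=\sqrt\varphi+O(\epsilon).
\label{EQ_DQM}
\end{align}
By Jensen's inequality, also $\int g^4\varphi\le C$. We may assume equality in \eqref{EQ_INFO}. Otherwise, give the experimenter an extra normal variable of unit variance, with mean $0$ in the classical case and $\epsilon(I-\int g^2\varphi)^{1/2}$ in the quantum case. This can only help, and it preserves \eqref{EQ_DQM} and the fourth-moment bound.

Let $\rho=\sqrt{P_Q/P_C}-1$. For fixed $\theta>0$, consider the set where $|\rho|>\theta$ or $P_C=0$. Its $P_C$-measure is $O(\epsilon^2)$ by Markov's inequality, and so is its $\varphi$-measure by \eqref{EQ_DQM}. By the fourth-moment bound, it contributes $o(\epsilon^2)$ to $\|\sqrt{P_Q}-\sqrt{P_C}\|^2$. The conditional moments under the kicked model are therefore
\begin{align}
\E\rho=-\tfrac12\big\|\sqrt{P_Q}-\sqrt{P_C}\big\|^2=-\tfrac18\epsilon^2I+o(\epsilon^2),\quad
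\E\rho^2=\tfrac14\epsilon^2I+o(\epsilon^2),\quad
\E[\rho^2;|\rho|>\theta]=o(\epsilon^2).
\end{align}
Recall that $\M\epsilon^2I\to d^2$. A martingale difference array that satisfies the conditional Lindeberg condition, and whose conditional variances sum to a constant in the limit, has an asymptotically normal sum~\cite{HallHeyde}. Hence $\sum_j\rho_j$ tends to a normal variable with mean $-d^2/8$ and variance $d^2/4$. Truncating at arbitrarily small $\theta$ and using Chebyshev's inequality also gives $\max_j|\rho_j|\to0$ and $\sum_j\rho_j^2\to d^2/4$ in probability. The likelihood ratio $\Lambda=\prod_j(1+\rho_j)^2$ of the whole record thus satisfies
\begin{align}
\ln\Lambda=2\sum_j\rho_j-\big(1+o(1)\big)\sum_j\rho_j^2\;\to\;d\,Z-d^2/2
\end{align}
in distribution.

Let $\alpha_1$ be the probability of rejection under the kicked model, and $\alpha_2$ the probability of no rejection under quantum dynamics. For $\lambda=e^{dn_1-d^2/2}$, every decision rule obeys
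\begin{align}
\alpha_2+\lambda\alpha_1\ge\E\min(\Lambda,\lambda)\;\to\;\Phi(n_1-d)+\lambda\Phi(-n_1).
\end{align}
If $\alpha_1\le\Phi(-n_1)$, then $\liminf\alpha_2\ge\Phi(n_1-d)$. For $d<n_1+n_2$ this exceeds $\Phi(-n_2)$, which completes the proof of Result~\ref{R2}.

\section{Restoring Wigner positivity}
\label{APP_POS}

With $\lambda=(3\epsilon)^{1/3}$, the function in \eqref{EQ_W} has the known Airy form~\cite{Ghose,Arnhem}
\begin{align}
w_\epsilon(y)=\frac1\lambda\exp\Big(\frac y{6\epsilon}+\frac1{108\epsilon^2}\Big)\,\mathrm{Ai}\Big(\frac{y+1/(12\epsilon)}\lambda\Big).
\end{align}
The Airy function is bounded below by $-0.42$ and is positive to the right of $-2.33$. Let $w^\pm$ be the positive and negative parts of $w_\epsilon$. Then $w^-$ vanishes for $y>y_0=-1/(12\epsilon)-2.33\lambda$, and for $y\le y_0$
\begin{align}
e^{|y|}w^-(y)\le Ne^{(1/(6\epsilon)-1)(y-y_0)},\qquad N=q(\epsilon)\,\frac{2.1}\lambda\exp\Big(2.33\lambda-\frac{1.165}{\lambda^2}\Big).
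\end{align}
The ratio $N/q$ increases with $\lambda$, and $\epsilon\le0.05$ implies $\lambda\le0.532$. Hence $N\le0.223\,q$. Since $q\le1/5$ and $1/(6\epsilon)-1\ge7/3$, we obtain
\begin{align}
w^-(y)\le0.223\,q\,e^{-|y|},\qquad \int dy\,e^{|y|}w^-(y)\le0.02 .
\end{align}
Parseval's identity and $1-\cos(\epsilon\xi^3)\le\epsilon^2\xi^6/2$ give
\begin{align}
\int dy\,e^{-|y|}w^+(y)\ge\frac1\pi\int d\xi\,\frac{e^{-\xi^2/2}\cos(\epsilon\xi^3)}{1+\xi^2}\ge2\sqrt e\,\Phi(-1)-\frac{3\epsilon^2}{\sqrt{2\pi}}\ge0.52 .
\end{align}
Let $f(u)=e^{-|u|}/2$. From $e^{-|y|-|y'|}\le e^{-|y-y'|}\le e^{-|y|+|y'|}$ we conclude that
\begin{align}
(w_\epsilon*f)(y)\ge\tfrac12e^{-|y|}(0.52-0.02)=\tfrac14e^{-|y|}.
\end{align}
For every $q'\in[q(\epsilon),1]$, therefore,
\begin{align}
(1-q')\,w_\epsilon(y)+q'\,(w_\epsilon*f)(y)\ge\big(\tfrac14q'-0.223\,q(\epsilon)\big)e^{-|y|}>0 .
\end{align}
Momentum kicks commute with the evolution \eqref{EQ_MOYAL}. A kick of probability $q'$ thus replaces $w_\epsilon$ in \eqref{EQ_W} by this positive function. At an intermediate time $s>0$ the coupling is $s\epsilon$, and $q(s\epsilon)\le q(\epsilon)$ because $q$ increases on $(0,1/9)$. At $s=0$ the state is a mixture of Gaussians. This proves Result~\ref{R3}.

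\end{document}
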